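\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem*{thm}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{define}{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\rot}{rot}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\Lo}{\otimes^{L}}

\begin{document}
\pagestyle{plain}
\title{Extremal Verma Modules and the $\mathfrak{sl}_k$ Tangle Invariant}
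\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

J.~Bernstein, I.~Frenkel and M.~Khovanov \cite{BFK} realized the tensor powers of the vector representation of $\mathfrak{sl}_2$ on singular blocks of category $\cO$, with cups and caps acting by inclusion and Zuckerman functors. C.~Stroppel \cite{Str} obtained a functor valued tangle invariant from the Koszul dual picture. J.~Sussan \cite{Su} passed from $\mathfrak{sl}_2$ to $\mathfrak{sl}_k$. He attached to each oriented tangle diagram $D$ a functor $\FF(D)$ between derived categories of graded parabolic singular blocks, and his main theorem says that $\FF(D)$ depends only on the isotopy class of the tangle.

The argument in \cite{Su} first lifts the five graph relations of Murakami, Ohtsuki and Yamada \cite{MOY} to isomorphisms of functors, and then uses them to simplify cones. V.~Mazorchuk and Stroppel \cite{MS2} gave a much shorter treatment on the Koszul dual side. There the graph relations come from the classification of projective functors and from Kazhdan--Lusztig combinatorics, and the tangle moves are checked by simplifying complexes. They also point out that the arguments of \cite{Su} for two of the moves are incomplete. Further proofs come from general theories: B.~Webster's invariants for arbitrary simple Lie algebras \cite{Web}, and categorical skew Howe duality \cite{Cau}, \cite{MW}.

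The purpose of this paper is to give a direct proof which uses no graph relations, no Koszul duality functor and no classification of projective functors. It rests on three observations.
\begin{enumerate}
\item Reflecting a diagram in a horizontal line replaces its functor by the adjoint. For this reason, apart from the first and third Reidemeister moves, each defining relation of the tangle category amounts to the invertibility of a single functor.
\item The functors commute with tensoring by finite dimensional modules. So invertibility can be tested on generalized Verma modules in which one chosen strand carries the largest (or the smallest) possible entry. On these modules a crossing just transposes two entries, and in each resolution that we use, all terms but one are killed. This also settles the first Reidemeister move.
\item A crossing is the derived tensor product with an ideal, and the third Reidemeister move is an equality of two ideals.
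\end{enumerate}
The grading requires only one calculation, Lemma~\ref{graded}. From \cite{Su} we take only the definition of $\FF$. The results that we quote are the standard facts (F1)--(F5) about category $\cO$ and Turaev's presentation of the tangle category.

Several ingredients are due to others. The equivalences of Section~\ref{equiv}, and the idea of testing adjunction maps on Verma modules, come from \cite{BFK} and \cite{Su}. Controlling a functor through its commutation with projective functors is the method of O.~Khomenko \cite{Kh}. The crossing is a derived twisting functor. Its description by an ideal is in \cite{MS1}, where it is also credited to W.~Soergel, and its invertibility and braid relations are known \cite{AS}, \cite{KM}; we reprove them in a few lines. Adjunction is used to reduce the number of moves in \cite{CK} and \cite{MS2}. Observation (2) lifts the familiar fact that an $R$-matrix acts as a rescaled flip when the appropriate factor is a highest weight vector, and objects of extremal weight also play a role in \cite{Web}. What we contribute is the way these ideas combine to bypass the graph calculus.

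Section 2 contains the calculations on generalized Verma modules and the test for invertibility. Section 3 introduces the grading and shows that strands labeled by $k$ may be ignored. The tangle relations are verified in Section 4, which gives the following result (Theorem~\ref{main}).

\begin{thm}
Let $k\geq 2$. If $D$ and $D'$ are diagrams of ambient isotopic oriented tangles, then $\FF(D)$ and $\FF(D')$ are isomorphic as functors between the bounded derived categories of graded modules.
\end{thm}

\section{Zuckerman Functors and Generalized Verma Modules}

\subsection{Basic Definitions}
Fix $k\geq2$. Put $m=k-1$ and $\bullet=\{0,1,\ldots,m\}$. For $S\subset\bullet$ let $\bar S=\bullet\setminus S$. We write $x$ for a singleton $\{x\}$. For disjoint finite sets of integers let
$$\ell(S,S')=\#\{(x,y)\in S\times S' : x<y\}.$$
Thus $\ell(x,\bar x)=m-x$ and $\ell(\bar x,x)=x$. For $\gl_n$ we normalize $\rho=(n-1,\ldots,1,0)$.

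\begin{define}
Let $a=(a_1,\ldots,a_r)$ be a composition of $n$.
\begin{enumerate}
\item $\cO^a$ is the category of modules with integer weights in parabolic category $\cO$, for the standard parabolic subalgebra of $\gl_n$ with Levi factor $\gl_{a_1}\oplus\cdots\oplus\gl_{a_r}$. Its simple preserving duality is $\vee$.
\item Given $S_i\subset\mathbb Z$ with $|S_i|=a_i$, list $S_1,\ldots,S_r$ in turn, each in decreasing order, to get a vector $\lambda$. The \emph{standard module} $M(S)=M(S_1,\ldots,S_r)$ is the generalized Verma module of highest weight $\lambda-\rho$, and $L(S)$ is its simple quotient. We call $M(S)$ \emph{dominant} if $\lambda$ is strictly decreasing.
\item A \emph{block} is the summand of $\cO^a$ with a given generalized central character, that is, with a given multiset of entries of $\lambda$. The sum of the blocks with all entries in $\bullet$ is $\cC^a$.
\end{enumerate}
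\end{define}

So $\cC^a$ is the category $\bigoplus_{\bf d}\cO^{\mathfrak p}_{\bf d}$ of \cite{Su}. Throughout, $V$ denotes a finite dimensional rational representation of $GL_n$. For the first two facts see \cite[Chapters 3 and 9]{Hum}.

\begin{enumerate}
\item[(F1)] Each block is a highest weight category with finitely many simple objects. In particular it has finite global dimension, projectives have standard flags, and $\End M(S)=\CC$. The space $\Ext^j(M(S),M(S')^\vee)$ is $\CC$ if $j=0$ and $S=S'$, and is zero otherwise. The standard modules form a full exceptional collection, so any $X\in D^b(\cO^a)$ is an iterated extension of the objects $M(S)[j]$, each taken $\dim\Hom(X,M(S)^\vee[j])$ times.
\item[(F2)] The functor $V\otimes-$ is exact and preserves projectives. Every projective is a summand of a finite sum of modules $V\otimes M$ with $M$ dominant. The module $\CC^n\otimes M(S)$ has a standard flag whose subquotients are obtained by raising one entry by $1$, in all ways that keep the entries of each $S_i$ distinct. For $(\CC^n)^*\otimes M(S)$ one lowers an entry instead.
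\end{enumerate}

Let $b$ be obtained from $a$ by \emph{merging} two adjacent parts $p,q$ into $p+q$, and let $\epsilon\colon\cO^b\to\cO^a$ be the inclusion. Block by block, $\cO^a$ is the category of finite dimensional right modules over a basic algebra $A^a$. Then $A^b=A^a/I$, where $I$ is generated by the idempotents of the simple modules not in $\cO^b$.

\begin{define}
\begin{enumerate}
\item The left and right adjoints of $\epsilon$ on bounded derived categories are the derived Zuckerman functors $Z=-\Lo_{A^a}A^b$ and $R=\RHom_{A^a}(A^b,-)$.
\item If $p=q=1$, put $T=-\Lo_{A^a}I$. Its right adjoint is $T^*=\RHom_{A^a}(I,-)$.
\end{enumerate}
\end{define}

The sequence $0\to I\to A^a\to A^b\to0$ gives distinguished triangles
\begin{equation}\label{tri}
T\xrightarrow{\ t\ }\Id\longrightarrow\epsilon Z,\qquad\qquad \epsilon R\longrightarrow\Id\longrightarrow T^*,
\end{equation}
in which the maps involving $\epsilon$ are the unit and the counit.

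From now on we display only the parts, and the sets $S_i$, on which a functor acts. \emph{Every statement allows arbitrary further parts on both sides}, and their sets are left unchanged.

\begin{enumerate}
\item[(F3)] Parabolic induction of Lepowsky's resolution \cite{Le} for $\gl_{p+q}$ gives a resolution
$$0\to C_{pq}\to\cdots\to C_0\to\epsilon M(U)\to0,\qquad C_j=\bigoplus M(S,S'),$$
where the sum is over the decompositions $U=S\sqcup S'$ with $|S|=p$ and $\ell(S,S')=j$.
\item[(F4)] (Zuckerman duality, \cite{EW}, \cite[Chapter III]{KV}.) There are natural isomorphisms $H^j(RN)\cong H^{j-2pq}(ZN)$ for $N\in\cO^a$.
\end{enumerate}
The sources for (F4) form derived functors in the larger category of modules integrable over the Levi factor. This gives the same functors on $\cO^a$: dominant standard modules and their duals are acyclic there \cite[Proposition 5.5]{ES}, hence by (F2) so are the projectives and injectives of $\cO^a$.

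\subsection{Values on Standard Modules}
The first part of the next lemma is a form of the Borel--Weil--Bott theorem.

\begin{lemma}\label{values}
\begin{enumerate}
\item $ZM(S,S')\cong M(S\cup S')[\ell(S,S')]$ if $S\cap S'=\emptyset$. Otherwise $ZM(S,S')=0$.
\item If $x\geq y$, then $TM(x,y)\cong M(y,x)$ and $T^*M(y,x)\cong M(x,y)$. The map $t\colon TM(x,y)\to M(x,y)$ is injective, and it is invertible when $x=y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $N=M(S,S')$ and let $M$ be any standard module of $\cO^b$. Adjunction and duality give
$$\Hom(ZN,M^\vee[j])\cong\Ext^j(N,\epsilon M^\vee)\cong\Ext^j(\epsilon M,N^\vee).$$
By (F1), the dimension of the last space is the multiplicity of $N$ in the term $C_j$ of the resolution of $\epsilon M$. Now apply the last sentence of (F1) to $ZN$.

(2) If $x=y$, then $Z$ and $R$ kill $M(x,x)$ by (1) and (F4), and \eqref{tri} gives the claim. Let $x>y$ and $Q=\epsilon M(\{x,y\})$. By (F3) there is an exact sequence
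$$0\to M(y,x)\to M(x,y)\to Q\to0.$$
By (1) the surjection is the unit $\Id\to\epsilon Z$, which proves the statements about $T$. By (1) and (F4), $RM(y,x)\cong M(\{x,y\})[-1]$. Hence $\Hom(Q[-1],M(y,x))$ is one dimensional and is spanned by the counit. The connecting map of the exact sequence is a nonzero element of this space, because $M(x,y)$ is indecomposable. So the cone $T^*M(y,x)$ of the counit is $M(x,y)$.
\end{proof}

\subsection{Test Families}
Call a functor \emph{admissible} if it is built from the functors $\epsilon$ and $T$ by composing, shifting and taking left or right adjoints. The adjoints exist because blocks have finite global dimension. Call a natural transformation \emph{admissible} if it is built from $t$ and from units and counits by horizontal and vertical composition.

\begin{lemma}\label{tensor}
An admissible functor $F$ has natural isomorphisms $F(V\otimes X)\cong V\otimes FX$. Under these isomorphisms an admissible transformation $\eta$ satisfies $\eta_{V\otimes X}=V\otimes\eta_X$.
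\end{lemma}

\begin{proof}
We show that these are module functors and module transformations over the representation category of $GL_n$. This is clear for $\epsilon$. Since every $V$ has a dual, an adjoint of a module functor is a module functor in such a way that the unit and counit are module transformations \cite[Section 7.12]{EGNO}. This covers $Z$. For projective $P$ the map $t$ identifies $TP$ with the kernel of the unit $P\to\epsilon ZP$, so $T(V\otimes P)=V\otimes TP$ as submodules of $V\otimes P$. Applying this to complexes of projectives covers $T$ and $t$. Compositions cause no difficulty.
\end{proof}

\begin{define}
A \emph{test family} in $\cC^a$ is one of the following.
\begin{enumerate}
\item The set of all standard modules of $\cC^a$.
\item The set of standard modules of $\cC^a$ with $S_i=\{e\}$, for a fixed $e\in\{0,m\}$ and a fixed position $i$ with $a_i=1$.
\end{enumerate}
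\end{define}

\begin{prop}\label{test}
An admissible transformation which is invertible on a test family is invertible on $D^b(\cC^a)$.
\end{prop}

\begin{proof}
The objects on which it is invertible form a triangulated subcategory $\mathcal X$. It is closed under summands and, by Lemma~\ref{tensor}, under $V\otimes-$. By (F1) it suffices to show that $\mathcal X$ contains all standard modules of $\cC^a$.

Take a family of the second kind with $e=m$. Let $M\in\cC^a$ be standard with $S_i=\{x\}$, and use descending induction on $x$. If $x<m$, let $M'$ be obtained by changing $S_i$ to $\{x+1\}$, so that $M'\in\mathcal X$. The component of $(\CC^n)^*\otimes M'$ in the block of $M$ lies in $\mathcal X$. Its standard subquotients are obtained by lowering one entry $x+1$ to $x$. One of them is $M$. All the others still have $S_i=\{x+1\}$, so they lie in $\mathcal X$. Hence $M\in\mathcal X$. For $e=0$, use $\CC^n$ and ascending induction.
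\end{proof}

\begin{corollary}\label{crit}
Let $F$ be admissible with right adjoint $G$. Suppose that $\{M_\alpha\}\subset\cC^a$ and $\{N_\alpha\}\subset\cC^{a'}$ are test families and that, for some $j$,
$$FM_\alpha\cong N_\alpha[j],\qquad GN_\alpha\cong M_\alpha[-j]$$
for all $\alpha$. Then $F$ and $G$ are inverse equivalences between $D^b(\cC^a)$ and $D^b(\cC^{a'})$.
\end{corollary}

\begin{proof}
The unit $M_\alpha\to GFM_\alpha\cong M_\alpha$ is nonzero because $FM_\alpha\neq0$. It is therefore invertible, as $\End M_\alpha=\CC$. In the same way the counit is invertible on $N_\alpha$. Apply Proposition~\ref{test}.
\end{proof}

\begin{corollary}\label{twist}
$T$ and $T^*$ are inverse autoequivalences of $D^b(\cC^a)$.
\end{corollary}

\begin{proof}
By Lemma~\ref{values} they exchange the test families $\{M(m,y)\}$ and $\{M(y,m)\}$.
\end{proof}

\section{Graded Category $\cO$}

\subsection{Graded Adjunctions}
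Now let $A^a$ be the algebra of the whole of $\cC^a$. The shift $\langle1\rangle$ raises degrees by one, and we abbreviate $\{j\}=[j]\langle j\rangle$. Graded standard and simple modules have their head in degree zero.

\begin{enumerate}
\item[(F5)] (\cite{BGS}, \cite{Bac}, \cite[Theorem 5.1]{Maz}.) The algebras $A^a$ carry Koszul gradings for which $A^b$ is a graded quotient of $A^a$. Standard modules have linear projective resolutions; that is, $\Ext^i(M(S),L(S')\langle j\rangle)=0$ in the graded category unless $i=j$.
\end{enumerate}

A Koszul algebra is isomorphic to the associated graded algebra of its radical filtration. Consequently:
\begin{enumerate}
\item[($*$)] An ungraded isomorphism between two of these algebras, or their opposites, yields a graded isomorphism inducing the same bijection of simple modules.
\end{enumerate}
For example, there is a graded duality $\vee$ which fixes the simple modules and commutes with $\epsilon$.

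The bimodules of Section 2 are graded. So admissible functors and transformations are defined on $\cD(a)=D^b(\text{gmod-}A^a)$, and the transformations have degree zero. A map of degree zero is invertible exactly when it is invertible after forgetting the grading. Thus \emph{the conclusions of Proposition~\ref{test} and Corollaries~\ref{crit} and~\ref{twist} hold in the graded categories, while their hypotheses may be checked without gradings}.

\begin{lemma}\label{graded}
On $\cD(a)$ there is an isomorphism $R\cong Z\{-2d\}$, where $d=pq$.
\end{lemma}

\begin{proof}
The functor $R$ is the derived tensor product with $\RHom_{A^a}(A^b,A^a)$. By (F4) this complex has cohomology only in degree $2d$, and that cohomology is $A^b$ as an ungraded bimodule. The grading of an indecomposable module is unique up to isomorphism and shift \cite[Lemma 2.5.3]{BGS}. Therefore $R\cong Z[-2d]\langle c\rangle$, where the integer $c$ may depend on the indecomposable factor of the algebra $A^b$.

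To find $c$, take a standard module $M$ of that factor and let $N=C_d$ be the last term of the resolution (F3). It is a standard module. By Lemma~\ref{values}, $ZN\cong M[d]\langle j\rangle$ for some $j$. If $L$ is the head of $M$, adjunction gives $\Ext^d(N,\epsilon L\langle j\rangle)\neq0$, so $j=d$ by (F5). Hence
$$RN\cong M[-d]\langle c+d\rangle,\qquad R(N^\vee)\cong(ZN)^\vee\cong M^\vee[-d]\langle-d\rangle.$$
Let $\phi\colon N\to N^\vee$ be the canonical map, which has degree zero. The resolution gives an ungraded morphism $\epsilon M\to N[d]$. Its composite with $\phi$ is nonzero, since by (F1) the complex $\Hom(C_\bullet,N^\vee)=\CC\phi[-d]$ computes $\Ext^*(\epsilon M,N^\vee)$. By adjunction $R\phi\neq0$. So there is a nonzero map $M\langle c+d\rangle\to M^\vee\langle-d\rangle$, and this forces $c=-2d$.
\end{proof}

We regard a word in the letters $+,-,\bullet$ as the composition with the corresponding parts $1,m,k$. If $s$ is a sign, $\bar s$ is the opposite sign. The notation $1_x\otimes g\otimes1_y$ means that $g$ acts between the subwords $x$ and $y$.

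\begin{define}
The \emph{elementary functors} are the following, placed in any position:
\begin{align*}
\Y_s&=\epsilon[-m]\colon\cD(\bullet)\to\cD(s\bar s), & \Pi&=T\{m\}\colon\cD(++)\to\cD(++),\\
\Lambda_s&=Z\langle-m\rangle\colon\cD(s\bar s)\to\cD(\bullet), & \Omega&=T^*\{-m\}\colon\cD(++)\to\cD(++).
\end{align*}
\end{define}

Write $F^*$ for the right adjoint of $F$. Lemma~\ref{graded} and Corollary~\ref{twist} give
\begin{equation}\label{adj}
\Y_s^*\cong\Lambda_s\{-m\},\qquad\Lambda_s^*\cong\Y_s\{m\},\qquad\Pi^*\cong\Omega\cong\Pi^{-1},\qquad\Omega^*\cong\Pi.
\end{equation}

\subsection{Distant Commutation}

\begin{prop}\label{far}
Elementary functors acting on disjoint sets of letters commute up to isomorphism.
\end{prop}

\begin{proof}
Let $I,J\subset A=A^a$ be the ideals of two merges involving four distinct parts. Then $A/(I+J)$ is the algebra obtained by performing both merges. We claim that
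$$\Tor^A_j(A/I,A/J)=0\qquad(j>0).$$
Let $\epsilon$ belong to $I$ and $Z$ to $J$. The claim says that $Z\epsilon P$ is concentrated in degree zero for each projective $A/I$-module $P$. By (F2) and Lemma~\ref{tensor} it is enough to prove this for dominant standard modules $M$ in place of $P$.

Cut $a$ between the two merges. This writes $M=\Ind(M'\boxtimes M'')$ as a module induced from some $\gl_{n'}\oplus\gl_{n''}$, where, say, $\epsilon$ concerns $M'$ and $Z$ concerns $M''$. Resolve $\epsilon M'$ by $C_\bullet$ as in (F3). By Lemma~\ref{values}(1) with $\ell=0$, the terms of the resolution $\Ind(C_\bullet\boxtimes M'')$ of $\epsilon M$ are $Z$-acyclic, and $Z$ takes this resolution to $\Ind(C_\bullet\boxtimes ZM'')$. Here $ZM''$ is a module and $\Ind$ is exact, so the claim follows.

The claim also holds with $I$ and $J$ exchanged. Using the sequences $0\to J\to A\to A/J\to0$ and $0\to I\to A\to A/I\to0$, we obtain in turn the following isomorphisms in the derived category of graded bimodules:
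\begin{gather*}
A/I\Lo_AA/J\cong A/(I+J),\qquad A/I\Lo_AJ\cong(I+J)/I\cong J\Lo_AA/I,\\
I\Lo_AJ\cong I\cap J\cong J\Lo_AI.
\end{gather*}
The first says that $\epsilon$ commutes with $Z$. The second says that $T$ commutes with $\epsilon$ and with $Z$, since $(I+J)/I$ is the ideal defining $T$ over $A/I$. The third says that two functors $T$ commute. Two inclusions obviously commute, hence so do their left adjoints. Finally $\Omega\cong\Pi^{-1}$.
\end{proof}

\subsection{Equivalences of Categories}\label{equiv}
A letter $\bullet$ can be created at the left end of a word and then moved to the right. For $N\in\cC^a$ let $\zeta N=\Ind(\det^{-n}\boxtimes N)$, parabolically induced from $\gl_k\oplus\gl_n$ to $\gl_{k+n}$.

\begin{lemma}\label{zeta}
The functor $\zeta\colon\cC^a\to\cC^{(k,a)}$ is an equivalence taking $L(S)$ to $L(\bullet,S)$.
\end{lemma}

\begin{proof}
The functor $\zeta$ is exact and $\zeta M(S)=M(\bullet,S)$. Every simple module of $\cC^{(k,a)}$ has the form $L(\bullet,S)$. So on each nonzero $X\in\cC^{(k,a)}$ the largest eigenvalue of $e_{11}+\cdots+e_{kk}$ is $-kn$. Let $\nu X$ be the corresponding eigenspace. It is killed by the nilradical of the parabolic, $\nu$ is exact, and $\nu L(\bullet,S)=\det^{-n}\boxtimes L(S)$. Hence $\gl_k$ acts on every $\nu X$ by $\det^{-n}$, and $\nu$, viewed as a functor to $\cC^a$, is right adjoint to $\zeta$. The unit $N\to\nu\zeta N$ is invertible, so $\nu$ makes the counit invertible. Since $\nu$ is exact and kills no simple module, the counit itself is invertible.
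\end{proof}

The graded form of $\zeta$ is left implicit in \cite{Su}. We need only that it be given by graded isomorphisms $A^{(1^n)}\cong A^{(k,1^n)}$ matching $L(S)$ with $L(\bullet,S)$. These exist by Lemma~\ref{zeta} and ($*$). What follows holds for every choice of them, in particular for any graded lift of $\zeta$ which keeps simple modules in degree zero. Such isomorphisms match the ideals that define the various $A^a$ and $A^{(k,a)}$. Thus $\zeta\colon\cD(w)\to\cD(\bullet w)$ is an equivalence commuting with all elementary functors.

\begin{define}
For a sign $s$ put
$$\Delta_s=(1_s\otimes\Lambda_{\bar s})(\Y_s\otimes1_s)\colon\cD(\bullet s)\to\cD(s\bullet),\qquad
\Delta'_s=(\Lambda_s\otimes1_s)(1_s\otimes\Y_{\bar s}).$$
Let $\Delta_\bullet$ be the identity of $\cD(\bullet\bullet)$. Extend to functors $\Delta_x\colon\cD(\bullet x)\to\cD(x\bullet)$ for all words by $\Delta_\emptyset=\Id$ and $\Delta_{xy}=(1_x\otimes\Delta_y)(\Delta_x\otimes1_y)$.
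\end{define}

\begin{lemma}\label{delta}
The functor $\Delta_s$ is a graded Morita equivalence with inverse $\Delta'_s$. Up to grading it takes $L(\bullet,S)$ to $L(S,\bullet)$.
\end{lemma}

\begin{proof}
By \eqref{adj}, $\Delta_s^*\cong\Delta'_s$. Forget the grading. By (F3), $\epsilon M(\bullet,S)$ is an iterated extension of the objects $M(U,\bar U,S)[\ell(U,\bar U)]$ with $|U|=|S|$. Merging the last two parts kills all of these except the one with $U=S$. Since $\ell(S,\bar S)+\ell(\bar S,S)=m$, we get $\Delta_sM(\bullet,S)\cong M(S,\bullet)$. In the same way $\Delta'_sM(S,\bullet)\cong M(\bullet,S)$. By Corollary~\ref{crit} the two functors are inverse equivalences.

A complex lies in degrees $\leq0$ exactly when it is an iterated extension of objects $M[j]$ with $M$ standard and $j\geq0$. So both equivalences preserve this subcategory, and hence also its right orthogonal. They therefore restrict to inverse equivalences of the module categories. These match the standard modules, and so match their heads.
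\end{proof}

\begin{lemma}\label{slide}
If $g\colon\cD(x)\to\cD(x')$ is elementary, then $\Delta_{x'}(1_\bullet\otimes g)\cong(g\otimes1_\bullet)\Delta_x$.
\end{lemma}

\begin{proof}
By Proposition~\ref{far} we may assume that $g$ acts on the whole of $x$. For $g=\Y_s$, the same proposition gives
$$(\Delta_s\otimes1_{\bar s})(1_\bullet\otimes\Y_s)\cong(1_s\otimes\Lambda_{\bar s}\otimes1_{\bar s})(\Y_s\otimes\Y_s)\cong(1_s\otimes\Delta'_{\bar s})(\Y_s\otimes1_\bullet).$$
Composing with $1_s\otimes\Delta_{\bar s}$ proves the claim. The case $g=\Lambda_s$ follows by taking right adjoints.

For $g=\Pi$, write $\Delta_{++}=-\otimes B$ with $B$ an invertible graded bimodule. Let $I$ and $I'$ be the ideals defining $T$ on the source and on the target. By Lemma~\ref{delta}, $IB$ and $BI'$ are both the smallest right submodule of $B$ whose quotient has only composition factors $L(y,z,\bullet)$ with $y>z$. Since $B$ is projective on each side, $I\Lo B\cong IB=BI'\cong B\Lo I'$. The case $g=\Omega$ follows by inversion.
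\end{proof}

\begin{define}
The \emph{insertion} of $\bullet$ between words $x$ and $y$ is the equivalence
$$\iota_{x,y}=(\Delta_x\otimes1_y)\,\zeta\colon\cD(xy)\to\cD(x\bullet y).$$
\end{define}

\begin{prop}\label{insert}
\begin{enumerate}
\item The insertion $\iota_{x,y}$ commutes with the elementary functors acting within $x$ or within $y$.
\item Two insertions commute: $\iota_{x\bullet y,z}\,\iota_{x,yz}\cong\iota_{x,y\bullet z}\,\iota_{xy,z}$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows from Lemma~\ref{slide}, Proposition~\ref{far} and the commutation of $\zeta$ with elementary functors. For (2), note that $\Delta_x$ is a composite of elementary functors. By (1), the left side is $(\Delta_x\otimes1)\,\iota_{\bullet xy,z}\,\zeta$. Since $\Delta_\bullet=\Id$, we have
$$\iota_{\bullet xy,z}\,\zeta=(1_\bullet\otimes\Delta_{xy}\otimes1_z)\,\zeta\zeta\cong\zeta\,\iota_{xy,z}.$$
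This gives the right side.
\end{proof}

\section{Crossings}

The category of oriented tangles has words in $+,-$ as its objects. By Turaev's theorem \cite{Tu}, \cite[Theorem XII.2.2]{Ka}, it is generated as a strict monoidal category by the cups $\cup_s\colon\emptyset\to s\bar s$, the caps $\cap_s\colon s\bar s\to\emptyset$ and the two upward crossings $X^{\pm1}$, subject to the eight relations below. A \emph{diagram} is a composite of generators, each with identity strands on both sides. To state the relations, put
\begin{align*}
\cup^2_s&=(1_s\otimes\cup_s\otimes1_{\bar s})\cup_s,\qquad\qquad\cap^2_s=\cap_s(1_s\otimes\cap_s\otimes1_{\bar s}),\\
\rot(D)&=(\cap^2_-\otimes1_{--})(1_{--}\otimes D\otimes1_{--})(1_{--}\otimes\cup^2_+),\\
\rot'(D)&=(1_{--}\otimes\cap^2_+)(1_{--}\otimes D\otimes1_{--})(\cup^2_-\otimes1_{--}),\\
\sigma_\pm&=(\cap_-\otimes1_{+-})(1_-\otimes X^{\pm1}\otimes1_-)(1_{-+}\otimes\cup_+),\\
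\sigma'_\pm&=(1_{-+}\otimes\cap_+)(1_-\otimes X^{\pm1}\otimes1_-)(\cup_-\otimes1_{+-}).
\end{align*}
The relations, numbered as in \cite{Su}, are these.
\begin{enumerate}
\item[(1), (2)] $(1_s\otimes\cap_{\bar s})(\cup_s\otimes1_s)=1_s=(\cap_s\otimes1_s)(1_s\otimes\cup_{\bar s})$ for $s=-$ and $s=+$.
\item[(3)] $\rot(X^{\pm1})=\rot'(X^{\pm1})$.
\item[(4)] $XX^{-1}=1_{++}=X^{-1}X$.
\item[(5)] $(X\otimes1_+)(1_+\otimes X)(X\otimes1_+)=(1_+\otimes X)(X\otimes1_+)(1_+\otimes X)$.
\item[(6)] $(1_+\otimes\cap_+)(X^{\pm1}\otimes1_-)(1_+\otimes\cup_+)=1_+$.
\item[(7), (8)] $\sigma_\pm\sigma'_\mp=1_{+-}$ and $\sigma'_\mp\sigma_\pm=1_{-+}$.
\end{enumerate}

\begin{define}
The functor $\FF(D)$ of a diagram is the composite of the functors
\begin{align*}
\FF(1_x\otimes\cup_s\otimes1_y)&=(1_x\otimes\Y_s\otimes1_y)\,\iota_{x,y}, &\FF(1_x\otimes X\otimes1_y)&=1_x\otimes\Pi\otimes1_y,\\
\FF(1_x\otimes\cap_s\otimes1_y)&=\iota_{x,y}^{-1}\,(1_x\otimes\Lambda_s\otimes1_y), &\FF(1_x\otimes X^{-1}\otimes1_y)&=1_x\otimes\Omega\otimes1_y.
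\end{align*}
\end{define}

These are the functors of \cite[Sections 3.2, 5 and 6]{Su}. Indeed, the graded Zuckerman functor used there is $L\widetilde Z=Z\langle-pq\rangle$. The crossings are defined there as cones of adjunction maps, and \eqref{tri} and Lemma~\ref{graded} give
\begin{align*}
\Cone(\Id\langle-1\rangle\to\epsilon L\widetilde Z)[k-2]\langle k\rangle&\cong T\{m\},\\
\Cone(\epsilon L\widetilde Z[-1]\to\Id\{1\})\{-k\}&\cong T^*\{-m\}.
\end{align*}

\begin{theorem}\label{main}
The assignment $\FF$ respects, up to isomorphism, the interchange of distant generators and relations (1)--(8) in every position. Consequently, if $D$ and $D'$ are diagrams of ambient isotopic oriented tangles from $x$ to $y$, then $\FF(D)\cong\FF(D')$ as functors $\cD(x)\to\cD(y)$.
\end{theorem}

The second sentence follows from the first by Turaev's theorem, and we prove the first in the subsections below. With all gradings omitted, the same proof gives the ungraded statement.

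We begin with two general remarks. For a word $w$ in $+,-,\bullet$, let $w^\circ$ be the word with the letters $\bullet$ erased. By Proposition~\ref{insert}(2), inserting these letters in any order gives the same equivalence $\iota_w\colon\cD(w^\circ)\to\cD(w)$, up to isomorphism. An elementary functor $g\colon\cD(w)\to\cD(w')$ determines a cup, cap or crossing $g^\circ\colon w^\circ\to w'^\circ$, and
\begin{equation}\label{erase}
\FF(g^\circ)\cong\iota_{w'}^{-1}\,g\,\iota_w.
\end{equation}
To see this, first insert the letter $\bullet$ on which $g$ acts, if there is one. The remaining insertions commute with $g$ by Proposition~\ref{insert}(1). Thus we may compute with elementary functors, leaving each letter $\bullet$ wherever it happens to be.

Next let $D^\dagger$ be obtained from $D$ by reversing the order of composition and exchanging $\cup_s\leftrightarrow\cap_s$ and $X\leftrightarrow X^{-1}$. By \eqref{adj},
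\begin{equation}\label{mirror}
\FF(D)^*\cong\FF(D^\dagger)\qquad\text{if $D$ has equally many cups and caps.}
\end{equation}

\subsection{Interchange and Relations 1 and 2}
By \eqref{erase}, the interchange of distant generators is Proposition~\ref{far}. Again by \eqref{erase}, the two zigzags on a strand $s$ between words $x$ and $y$ are sent to
$$\iota_{xs,y}^{-1}\,\Delta_s\,\iota_{x,sy}\qquad\text{and}\qquad\iota_{x,sy}^{-1}\,\Delta'_s\,\iota_{xs,y}.$$
We have $\iota_{xs,y}=\Delta_s\,\iota_{x,sy}$ by definition, and $\Delta'_s\cong\Delta_s^{-1}$ by Lemma~\ref{delta}. So both functors are isomorphic to the identity.

\subsection{Relations 3 and 4}
Relation 4 is contained in \eqref{adj}. In any monoidal category the zigzag relations imply $\rot(D)\rot(D')=\rot(D'D)$ and $\rot(1)=1$. So by what has been proved, $\FF(\rot X^{\mp1})$ is an equivalence with inverse $\FF(\rot X^{\pm1})$. By \eqref{mirror}, its right adjoint is $\FF(\rot'X^{\pm1})$. The right adjoint of an equivalence is its inverse, and this is relation 3.

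\subsection{Relation 5}
Let $T_1,T_2$ be the functors for the two adjacent positions, and let $I_1,I_2\subset A=A^a$ be their ideals. The map $t$ induces transformations
$$\tau\colon T_1T_2T_1\to\Id,\qquad\tau'\colon T_2T_1T_2\to\Id.$$
We claim that, for every projective $P\in\cO^a$, the maps $\tau_P$ and $\tau'_P$ are injective maps of modules with the same image. By (F2) and Lemma~\ref{tensor} it suffices to prove this for a dominant module $M=M(x,y,z)$, where $x>y>z$. By Lemma~\ref{values}(2), the two maps are then composites of injections
\begin{gather*}
M(z,y,x)\hookrightarrow M(y,z,x)\hookrightarrow M(y,x,z)\hookrightarrow M(x,y,z),\\
M(z,y,x)\hookrightarrow M(z,x,y)\hookrightarrow M(x,z,y)\hookrightarrow M(x,y,z).
\end{gather*}
For reasons of weight, each sends the highest weight vector to a singular vector of the $\gl_3$-Verma module generated by the highest weight vector of $M$. A singular vector of given weight in a Verma module is unique up to a scalar \cite[Theorem 4.2]{Hum}. This proves the claim.

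Now take $P=A$. The claim says that the multiplication maps
$$I_1\Lo_AI_2\Lo_AI_1\to A,\qquad I_2\Lo_AI_1\Lo_AI_2\to A$$
are quasi-isomorphisms onto the same ideal $I_1I_2I_1=I_2I_1I_2$. They are maps of complexes of graded bimodules. Hence $T_1T_2T_1\cong T_2T_1T_2$ as graded functors, which gives relation 5.

\subsection{Relation 6}
The two curls are exchanged by $\dagger$, so by \eqref{mirror} it is enough to treat $X$. By \eqref{erase} we must consider the endofunctor
$$(1_+\otimes\Lambda_+)(\Pi\otimes1_-)(1_+\otimes\Y_+)=ZT\epsilon$$
of $\cD(+\bullet)$, in which all the shifts have cancelled. Here $T$ acts on the first two letters of $++-$ and $Z$ merges the last two. We show that the admissible transformation
$$\theta\colon ZT\epsilon\xrightarrow{\ Zt\epsilon\ }Z\epsilon\xrightarrow{\ \text{counit}\ }\Id$$
is invertible. By Proposition~\ref{test} it suffices to check this on $M=M(m,\bullet)$.

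The resolution (F3) of $\epsilon M$ has terms $C_{m-y}=M(m,y,\bar y)$ for $y\in\bullet$. Let $\pi\colon C_0\to\epsilon M$ be the augmentation. If $y<m$, then $m\in\bar y$, so
$$ZTM(m,y,\bar y)\cong ZM(y,m,\bar y)=0.$$
Hence $ZT\pi$ is invertible. By naturality, $\theta_M\circ ZT\pi$ is the composite
$$ZTC_0\xrightarrow{\ Zt\ }ZC_0\longrightarrow M,$$
where the second map corresponds to $\pi$ under adjunction. The first map is invertible by Lemma~\ref{values}(2), since $C_0=M(m,m,\bar m)$. The second is nonzero, and $ZC_0\cong M$, so it is invertible as well. Therefore $\theta_M$ is invertible.

\subsection{Relations 7 and 8}
We have $\sigma_\pm^\dagger=\sigma'_\mp$. So by \eqref{mirror}, both relations follow once $\FF(\sigma_\pm)$ is known to be an equivalence.

In the word $-++-$, let $\epsilon_1,Z_1$ refer to merging the first two letters and $\epsilon_3,Z_3$ to merging the last two, and let $T$ act on the middle two. By \eqref{erase}, $\FF(\sigma_+)$ agrees up to equivalences and shifts with
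$$F=Z_1T\epsilon_3\colon\cD(-+\bullet)\to\cD(\bullet+-).$$
Without gradings, its right adjoint is $G=Z_3T^*\epsilon_1[-2m]$.

We apply Corollary~\ref{crit} to the test families $\{M(\bar x,m,\bullet)\}$ and $\{M(\bullet,m,\bar x)\}$. By (F3), $\epsilon_3M(\bar x,m,\bullet)$ is an iterated extension of the objects
$$M(\bar x,m,y,\bar y)[m-y],\qquad y\in\bullet.$$
The functor $T$ transposes the two middle entries. Then $Z_1$ kills every term except the one with $y=x$, which it shifts by $\ell(\bar x,x)=x$. Thus
$$FM(\bar x,m,\bullet)\cong M(\bullet,m,\bar x)[m].$$
Likewise $\epsilon_1M(\bullet,m,\bar x)$ is an iterated extension of the objects $M(\bar y,y,m,\bar x)[y]$. The functor $T^*$ transposes the two middle entries. Then $Z_3$ kills every term except the one with $y=x$, which it shifts by $m-x$. Thus
$$GM(\bullet,m,\bar x)\cong M(\bar x,m,\bullet)[-m].$$
So $F$ is an equivalence.

For $\sigma_-$, exchange $T$ and $T^*$, and replace the entry $m$ by the entry $0$ in both test families. Lemma~\ref{values}(2) gives $T^*M(0,y)\cong M(y,0)$ and $TM(y,0)\cong M(0,y)$, so the calculation is unchanged. This completes the proof of Theorem~\ref{main}. \qed

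\subsection{Skein Relations}
The skein relation of \cite{Su} can be read off from \eqref{tri}. Let $q$ denote the class of $\langle1\rangle$ in the Grothendieck group, and put $E=[\epsilon Z]$. By Lemma~\ref{graded},
$$[\Pi]=(-q)^m(1-E),\qquad[\Omega]=(-q)^{-m}(1-q^{-2}E).$$
Eliminating $E$ gives the following.

\begin{corollary}
$q^k[\Omega]-q^{-k}[\Pi]=(-1)^{k-1}(q-q^{-1})[\Id]$.
\end{corollary}

\begin{thebibliography}{EGNO}

\bibitem[AS]{AS} H.~H.~Andersen and C.~Stroppel, \emph{Twisting functors on $\cO$}, Represent. Theory 7 (2003), 681--699.

\bibitem[Bac]{Bac} E.~Backelin, \emph{Koszul duality for parabolic and singular category $\cO$}, Represent. Theory 3 (1999), 139--152.

\bibitem[BFK]{BFK} J.~Bernstein, I.~Frenkel and M.~Khovanov, \emph{A categorification of the Temperley--Lieb algebra and Schur quotients of $U(\mathfrak{sl}_2)$ via projective and Zuckerman functors}, Selecta Math. 5 (1999), 199--241.

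\bibitem[BGS]{BGS} A.~Beilinson, V.~Ginzburg and W.~Soergel, \emph{Koszul duality patterns in representation theory}, J. Amer. Math. Soc. 9 (1996), 473--527.

\bibitem[Cau]{Cau} S.~Cautis, \emph{Clasp technology to knot homology via the affine Grassmannian}, Math. Ann. 363 (2015), 1053--1115.

\bibitem[CK]{CK} S.~Cautis and J.~Kamnitzer, \emph{Knot homology via derived categories of coherent sheaves II, $\mathfrak{sl}_m$ case}, Invent. Math. 174 (2008), 165--232.

\bibitem[EGNO]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych and V.~Ostrik, \emph{Tensor categories}, Amer. Math. Soc., 2015.

\bibitem[ES]{ES} T.~Enright and B.~Shelton, \emph{Categories of highest weight modules: applications to classical Hermitian symmetric pairs}, Mem. Amer. Math. Soc. 67 (1987), no.~367.

\bibitem[EW]{EW} T.~Enright and N.~Wallach, \emph{Notes on homological algebra and representations of Lie algebras}, Duke Math. J. 47 (1980), 1--15.

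\bibitem[Hum]{Hum} J.~Humphreys, \emph{Representations of semisimple Lie algebras in the BGG category $\cO$}, Amer. Math. Soc., 2008.

\bibitem[Ka]{Ka} C.~Kassel, \emph{Quantum groups}, Springer, 1995.

\bibitem[Kh]{Kh} O.~Khomenko, \emph{Categories with projective functors}, Proc. London Math. Soc. 90 (2005), 711--737.

\bibitem[KM]{KM} O.~Khomenko and V.~Mazorchuk, \emph{On Arkhipov's and Enright's functors}, Math. Z. 249 (2005), 357--386.

\bibitem[KV]{KV} A.~Knapp and D.~Vogan, \emph{Cohomological induction and unitary representations}, Princeton Univ. Press, 1995.

\bibitem[Le]{Le} J.~Lepowsky, \emph{A generalization of the Bernstein--Gelfand--Gelfand resolution}, J. Algebra 49 (1977), 496--511.

\bibitem[Maz]{Maz} V.~Mazorchuk, \emph{Applications of the category of linear complexes of tilting modules associated with the category $\cO$}, Algebr. Represent. Theory 12 (2009), 489--512.

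\bibitem[MOY]{MOY} H.~Murakami, T.~Ohtsuki and S.~Yamada, \emph{HOMFLY polynomial via an invariant of colored plane graphs}, Enseign. Math. 44 (1998), 325--360.

\bibitem[MS1]{MS1} V.~Mazorchuk and C.~Stroppel, \emph{On functors associated to a simple root}, J. Algebra 314 (2007), 97--128.

\bibitem[MS2]{MS2} V.~Mazorchuk and C.~Stroppel, \emph{A combinatorial approach to functorial quantum $\mathfrak{sl}_k$ knot invariants}, Amer. J. Math. 131 (2009), 1679--1713.

\bibitem[MW]{MW} M.~Mackaay and B.~Webster, \emph{Categorified skew Howe duality and comparison of knot homologies}, Adv. Math. 330 (2018), 876--945.

\bibitem[Str]{Str} C.~Stroppel, \emph{Categorification of the Temperley--Lieb category, tangles, and cobordisms via projective functors}, Duke Math. J. 126 (2005), 547--596.

\bibitem[Su]{Su} J.~Sussan, \emph{Category $\cO$ and $\mathfrak{sl}_k$ link invariants}, arXiv:math/0701045.

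\bibitem[Tu]{Tu} V.~Turaev, \emph{Operator invariants of tangles, and $R$-matrices}, Math. USSR-Izv. 35 (1990), 411--444.

\bibitem[Web]{Web} B.~Webster, \emph{Knot invariants and higher representation theory}, Mem. Amer. Math. Soc. 250 (2017), no.~1191.

\end{thebibliography}

\end{document}
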